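# A short proof of strong uniqueness of enhancements for hereditary categories and the dual numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonaco, Neeman and Stellari proved that all derived categories of a hereditary abelian category, and several large derived categories of the dual numbers, have strongly unique dg enhancements. We give one short proof of both statements. It assumes no earlier uniqueness, lifting or classification theorem.

## 1. Introduction

All categories and functors are linear over a commutative ring $k$. Let $\mathrm{Hqe}$ be the localization of the category of dg categories at the quasi-equivalences. An *enhancement* of a triangulated category $T$ is a pretriangulated dg category $\mathcal C$ with an exact equivalence $F\colon H^0\mathcal C\to T$. Following [LO], $T$ has a *strongly unique enhancement* if it has an enhancement and, for any two enhancements, there is an isomorphism $f\colon\mathcal C_1\to\mathcal C_2$ in $\mathrm{Hqe}$ with $F_2\circ H^0(f)\cong F_1$. We require isomorphisms of exact functors to be compatible with the shift.

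An abelian category is *hereditary* if $\mathrm{Ext}^2$ vanishes. Whenever the dual numbers $\Lambda=k[\varepsilon]/(\varepsilon^2)$ appear, $k$ is a field. We write $\mathrm{Mod}\,\Lambda$, $\mathrm{mod}\,\Lambda$ and $\mathrm{proj}\,\Lambda$ for the categories of all, finitely generated, and finitely generated projective modules. The category $D^{sb}(\mathrm{Mod}\,\Lambda)$ consists of the complexes quasi-isomorphic to bounded complexes of projective modules.

**Theorem A** (Canonaco–Neeman–Stellari [CNS2]). *The following categories have a strongly unique enhancement:*

* *(a) $D^?(\mathcal A)$, for $\mathcal A$ hereditary and $?=b,+,-,\emptyset$;*
* *(b) $D^?(\mathrm{Mod}\,\Lambda)$ for $?=sb,b,+$, and $D^-(\mathrm{mod}\,\Lambda)$.*

We prove a slightly more general statement.

**Theorem B.** *A full triangulated subcategory $T$ has a strongly unique enhancement in each of these cases:*

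1. *$D^b(\mathcal A)\subseteq T\subseteq D(\mathcal A)$, with $\mathcal A$ hereditary;*
2. *$K^b(\mathrm{proj}\,\Lambda)\subseteq T\subseteq D^{sb}(\mathrm{Mod}\,\Lambda)$;*
3. *$D^b(\mathrm{mod}\,\Lambda)\subseteq T\subseteq D^+(\mathrm{Mod}\,\Lambda)$.*

*Theorem B implies Theorem A.* Only $D^-(\mathrm{mod}\,\Lambda)$ needs comment. Free, projective and injective $\Lambda$-modules coincide, and a finitely generated module embeds in a finitely generated free one. So $D^+(\mathrm{mod}\,\Lambda)$ is a full subcategory of $D^+(\mathrm{Mod}\,\Lambda)$, and case 3 applies to it. The duality $\mathrm{Hom}_k(-,k)$ identifies its opposite with $D^-(\mathrm{mod}\,\Lambda)$. Strong uniqueness passes to opposite categories, by taking opposite dg categories. ∎

**Previous work.** The case of $D^b(\mathcal A)$ is due to Lorenzin [Lo], building on Chen–Ye [CY]. The categories $K^b(\mathrm{proj}\,\Lambda)$ and $D^b(\mathrm{mod}\,\Lambda)$ were treated in [AM, CY].

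The only proof of Theorem A that I know is the original one. It starts from the general uniqueness theorem of [CNS1], and for (a) it also uses intermediate results from the long proof of that theorem. For (b) it needs in addition the lifting theorem [CY, Theorem 7.1] and a separate uniqueness theorem for $D^{sb}$. It then develops the structure theory of the abelian category of sequences of vector spaces, and compares that category with $D(\mathrm{Mod}\,\Lambda)$. The later paper [CNS3] proves general transfer results for enhancements, using metrics and $\infty$-categories.

**What is new.** The contribution is the proof, which needs none of these inputs and reproves the bounded cases along the way. There are two main simplifications.

* We never prove uniqueness first and then lift autoequivalences of a large category. A Yoneda argument (Lemma 2) carries strong uniqueness directly from the left-hand category in Theorem B to $T$, in all cases at once.
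* For the dual numbers, the morphisms between the basic complexes are generated by three kinds of maps. One kind is controlled by the axiom TR3, and the other two are detected on cohomology (Lemma 5). This handles $K^b(\mathrm{proj}\,\Lambda)$ and $D^b(\mathrm{mod}\,\Lambda)$ together.

As in [CNS2], we use that objects decompose into simple summands. The decompositions are known, and we include short proofs (Lemmas 3 and 4). We do not address $D^-(\mathrm{Mod}\,\Lambda)$ and $D(\mathrm{Mod}\,\Lambda)$, which [CNS2] leaves open.

## 2. Formal arguments

Subcategories are full and closed under isomorphisms. We use the following basic facts on dg categories; see [Ke] for a survey.

* **(D1)** The pretriangulated hull [BK] is functorial and preserves quasi-equivalences. Up to quasi-equivalence, it does not change a pretriangulated dg category, and it turns an additive category $\mathcal E$ into the dg category $C^b_{dg}(\mathcal E)$ of bounded complexes.
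* **(D2)** For pretriangulated $\mathcal N\subseteq\mathcal C$ there is a dg quotient $\mathcal C\to\mathcal C/\mathcal N$ in $\mathrm{Hqe}$, enhancing the Verdier quotient. Every morphism out of $\mathcal C$ in $\mathrm{Hqe}$ whose $H^0$ kills $\mathcal N$ factors through it [Dr, Theorem 1.6.2].
* **(D3)** Every morphism in $\mathrm{Hqe}$ is a roof of dg functors $\mathcal B\xleftarrow{\sim}\mathcal B'\to\mathcal C$, with $\mathcal B'$ a cofibrant replacement of $\mathcal B$.

Module categories are formed in a larger universe. By (D3), this creates no new morphisms in $\mathrm{Hqe}$ between the original dg categories.

Graded categories keep track of the shift. A *model* of a graded category $\mathsf G$ is a dg category $\mathcal B$ with a graded equivalence $F\colon H^*\mathcal B\to\mathsf G$. Two models are *equivalent* if $F_2\circ H^*(f)\cong F_1$ for some morphism $f$ in $\mathrm{Hqe}$. By (D3), such an $f$ is automatically invertible.

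A triangulated category $T$ gives a graded category $T^*$ with $T^n(X,Y)=\mathrm{Hom}(X,Y[n])$. An isomorphism of exact functors is the same as an isomorphism of the associated graded functors. So strong uniqueness says that all enhancements of $T$ are equivalent as models of $T^*$.

### 2.1. Bounded categories

Let $S=D^b(\mathcal E)$ with $\mathcal E$ abelian, or $S=K^b(\mathcal E)$ with $\mathcal E$ additive. Call $S$ *rigid* if every exact functor $\Phi\colon S\to S$ whose restriction to $\mathcal E$ is isomorphic to the inclusion is isomorphic to the identity. This is essentially the "standardness" of [CY]. The next lemma is due to Lorenzin [Lo]. Its proof is the dg form of the realization functor of [BBD].

**Lemma 1.** *If $S$ is rigid, it has a strongly unique enhancement.*

*Proof.* Let $(\mathcal C,F)$ be an enhancement, and let $\mathcal C_0\subseteq\mathcal C$ consist of the objects sent into $\mathcal E$. Its Hom complexes have no negative cohomology. Truncating them gives
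$$\mathcal E\simeq H^0\mathcal C_0\xleftarrow{\ \sim\ }\tau_{\le0}\mathcal C_0\longrightarrow\mathcal C .$$
By (D1) we get a morphism $C^b_{dg}(\mathcal E)\to\mathcal C$ in $\mathrm{Hqe}$. The induced exact functor $\Psi\colon K^b(\mathcal E)\to S$ restricts to the inclusion on $\mathcal E$, up to an isomorphism which we suppress.

If $S=D^b(\mathcal E)$, then $\Psi$ kills acyclic complexes. Indeed, let $0\to A\xrightarrow{u}B\xrightarrow{v}C\to0$ be exact, and factor $v$ as $B\xrightarrow{j}\mathrm{Cone}(u)\xrightarrow{q}C$. Since $\Psi$ is exact, there is an isomorphism $g\colon C\to\Psi(\mathrm{Cone}(u))$ with $gv=\Psi(j)$. Then $\Psi(q)gv=v$. As $v$ is epic in $\mathcal E$, we get $\Psi(q)g=1$, so $\Psi(q)$ is invertible. Thus $\Psi$ kills the three-term acyclic complexes, and these generate all bounded acyclic complexes.

In either case, using (D2) if necessary, we get a morphism $f$ from the standard enhancement of $S$ to $\mathcal C$ such that $F\circ H^0(f)$ restricts to the inclusion on $\mathcal E$. By rigidity, $F\circ H^0(f)\cong\mathrm{id}$. So every enhancement is equivalent to the standard one. ∎

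### 2.2. Passing to coproducts

Let $S\subseteq T$ be a triangulated subcategory. Say that $T$ is *free over* $S$ if every $X\in T$ is a coproduct in $T$ of objects $X_\lambda\in S$ such that
$$\bigoplus_\lambda\mathrm{Hom}(G,X_\lambda)\xrightarrow{\ \sim\ }\mathrm{Hom}(G,X)\qquad\text{for all }G\in S.$$

**Lemma 2.** *Suppose that $T$ has an enhancement and is free over $S$. If $S$ has a strongly unique enhancement, then so does $T$.*

*Proof.* Let $\mathrm{Mod}\,S^*$ be the graded category of graded right $S^*$-modules. Define $h\colon T^*\to\mathrm{Mod}\,S^*$ by $hX=T^*(-,X)|_S$. For $X=\coprod X_\lambda$ as above, $hX=\bigoplus hX_\lambda$ is a sum of representable modules. By Yoneda's lemma,
$$\mathrm{Hom}^n(hX,hY)=\prod_\lambda T^n(X_\lambda,Y)=T^n(X,Y).$$
So $h$ is an equivalence onto its essential image $\mathsf M$.

To each model $\mathcal B$ of $S^*$ we attach a model $\widehat{\mathcal B}$ of $\mathsf M$. Let $\mathcal D(\mathcal B)$ be the dg quotient of the right dg $\mathcal B$-modules by the acyclic ones. Taking cohomology of modules gives a graded functor
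$$\mathbf H\colon H^*\mathcal D(\mathcal B)\longrightarrow\mathrm{Mod}\,H^*\mathcal B\simeq\mathrm{Mod}\,S^*.$$
Let $\widehat{\mathcal B}\subseteq\mathcal D(\mathcal B)$ consist of the modules $M$ with $\mathbf HM\in\mathsf M$. For such an $M$, the module $\mathbf HM$ is a sum of representables. Lifting its generators to cocycles gives a quasi-isomorphism $\bigoplus\mathcal B(-,B_\lambda)\to M$. Hence the degree $n$ morphisms $M\to N$ in $H^*\mathcal D(\mathcal B)$, and the degree $n$ morphisms $\mathbf HM\to\mathbf HN$, are both given by $\prod_\lambda H^n(N(B_\lambda))$. Moreover, every object of $\mathsf M$ is the cohomology of a sum of representable dg modules. So $(\widehat{\mathcal B},\mathbf H)$ is a model of $\mathsf M$.

Restriction of dg modules along a quasi-equivalence commutes with cohomology. By (D2) and (D3), equivalent models $\mathcal B$ therefore give equivalent models $\widehat{\mathcal B}$.

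Now let $(\mathcal C,F)$ be an enhancement of $T$, and let $\mathcal B\subseteq\mathcal C$ be the induced enhancement of $S$. The dg module $\mathcal C(-,X)|_{\mathcal B}$ has cohomology $hFX$, naturally in $X\in H^*\mathcal C$. So $X\mapsto\mathcal C(-,X)|_{\mathcal B}$ defines an equivalence of models between $(\mathcal C,hF)$ and $(\widehat{\mathcal B},\mathbf H)$. By the hypothesis on $S$, the latter is independent of $(\mathcal C,F)$ up to equivalence. Since $h$ is fully faithful, any two enhancements of $T$ are equivalent. ∎

In each case of Theorem B, the category $T$ has an enhancement, being a triangulated subcategory of a derived category. Let $S$ be the left-hand category. **It remains to show that $T$ is free over $S$ and that $S$ is rigid.**

### 2.3. How to check rigidity

Let $\Phi\colon S\to S$ be exact, with isomorphisms $\theta_A\colon A\to\Phi A$ natural in $A\in\mathcal E$. We identify $\Phi(X[n])$ with $(\Phi X)[n]$ using the structure isomorphism of $\Phi$. Whenever an isomorphism $\theta_X\colon X\to\Phi X$ has been chosen, we put $\theta_{X[n]}=\theta_X[n]$.

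For a morphism $f\colon X\to Y$ between objects on which $\theta$ is defined, set
$$f'=\theta_Y^{-1}\,\Phi(f)\,\theta_X,$$
and call $f$ *fixed* if $f'=f$. The operation $f\mapsto f'$ is $k$-linear and preserves composition, shifts and distinguished triangles. Morphisms in $\mathcal E$ are fixed.

**(R1)** *Suppose that $\theta$ is defined on a shift-stable class of objects whose finite sums exhaust $S$ up to isomorphism. If all morphisms between these objects are fixed, then $\Phi\cong\mathrm{id}$ as exact functors.*

Indeed, a natural isomorphism of additive functors extends uniquely to finite sums. By uniqueness, the extension is still compatible with the shift.

**(R2)** *If $S=D^b(\mathcal E)$, every morphism $w\colon C\to A[1]$ with $A,C\in\mathcal E$ is fixed.*

Indeed, $w$ lies in the triangle $(u,v,w)$ of a short exact sequence $A\xrightarrow{u}B\xrightarrow{v}C$. The triangle $(u',v',w')=(u,v,w')$ is also distinguished. By TR3 there is $g\colon C\to C$ with $gv=v$ and $w'g=w$. Since $v$ is epic in $\mathcal E$, we have $g=1$.

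## 3. Hereditary categories

Let $\mathcal A$ be hereditary. We do not assume that it has infinite sums, projectives or injectives. The next lemma is classical; see [Kr, §1.6] and [PS, Appendix A].

**Lemma 3.**

1. *For $A\in\mathcal A$, every morphism $A[-n]\to Y$ in $D(\mathcal A)$ is a roof $A[-n]\xleftarrow{\sim}P\to Y$ with $P$ concentrated in degrees $n-1$ and $n$.*
2. *A complex $X$ with zero differential is the coproduct in $D(\mathcal A)$ of the objects $X^n[-n]$.*
3. *Every object of $D(\mathcal A)$ is isomorphic to a complex with zero differential.*

*Proof.* Let $W$ be any complex, with boundaries $B^n$, cycles $Z^n$ and cohomology $H^n$. Since $\mathrm{Ext}^2=0$, the extension $B^n\to Z^n\to H^n$ is the pushout of an extension $W^{n-1}\to E\to H^n$ along $W^{n-1}\twoheadrightarrow B^n$. This gives a chain map
$$P=(W^{n-1}\hookrightarrow E)\longrightarrow W,\tag{$*$}$$
where $P$ lies in degrees $n-1$ and $n$ and has cohomology only in degree $n$. The map is an isomorphism on $H^n$.

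(1) Apply $(*)$ to the middle term of any roof $A[-n]\xleftarrow{\sim}W\to Y$.

(2) Let $\iota_n\colon X^n[-n]\to X$ be the inclusions. Given morphisms $f_n\colon X^n[-n]\to Y$, choose roofs with middle terms $P_n$ as in (1). The sum $\bigoplus P_n$ is finite in each degree. The roof $X\xleftarrow{\sim}\bigoplus P_n\to Y$ defines a morphism $f$ with $f\iota_n=f_n$.

For uniqueness, suppose that $f\iota_n=0$ for all $n$, and take a triangle $W\xrightarrow{g}X\xrightarrow{f}Y\to W[1]$. Each $\iota_n$ lifts to $W$. By what was just proved, there is $s\colon X\to W$ with $gs\iota_n=\iota_n$ for all $n$. Then $gs$ is the identity on cohomology, hence invertible. As $fgs=0$, we get $f=0$.

(3) By $(*)$ there are morphisms $H^n[-n]\to W$ inducing isomorphisms on $H^n$. Assemble them using (2). ∎

*Proof of Theorem B, case 1.* By Lemma 3(1), $\mathrm{Hom}(A[-m],Y)=0$ whenever $Y^{m-1}=Y^m=0$. If $X$ has zero differential, this applies to the complement of the two summands in degrees $m-1$ and $m$. So $\mathrm{Hom}(A[-m],-)$ preserves the coproduct in Lemma 3(2). Every object of $S=D^b(\mathcal A)$ is a finite sum of objects $A[-m]$. Hence $T$ is free over $S$.

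Every nonzero morphism between objects of the form $A[-m]$ is a shift of a morphism in $\mathcal A$ or of a morphism $C\to A[1]$. By (R2) and (R1), $S$ is rigid. ∎

## 4. The dual numbers

For $a\in\mathbb Z$ and $a\le b\le\infty$, the *interval* $\langle a,b\rangle$ is the complex with $\Lambda$ in each degree $n$ with $a\le n\le b$, and with differential $(-1)^n\varepsilon$ from degree $n$ to degree $n+1$. The signs ensure that $\langle a,b\rangle[1]=\langle a-1,b-1\rangle$. We have $H^a\langle a,b\rangle\ne0$, and $\langle a,\infty\rangle$ is an injective resolution of $k[-a]$.

### 4.1. Objects

The second half of the next proof is the decomposition of bounded below graded $k[t]$-modules into cyclic ones, a result of Webb [We].

**Lemma 4.** *A bounded below complex $I$ of free $\Lambda$-modules is quasi-isomorphic to a direct sum of intervals that vanishes in every degree in which $I$ vanishes.*

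*Proof.* Let $\partial$ be the differential, and let a bar denote reduction modulo $\varepsilon$. Choose homogeneous elements $x_\lambda\in I$ such that the $\overline{\partial x_\lambda}$ form a basis of $\operatorname{im}\bar\partial$. The elements $x_\lambda,\partial x_\lambda$ are linearly independent modulo $\varepsilon$, so they are part of a homogeneous $\Lambda$-basis of $I$. They span an acyclic subcomplex. Dividing by it, we may assume that $\bar\partial=0$. Then $I=V\otimes_k\Lambda$ and $\partial=t\otimes\varepsilon$, where $V$ is a bounded below graded vector space and $t\colon V\to V$ has degree $1$.

Choose successively sets $B_j\subseteq\ker t^j$ of homogeneous elements, for $j\ge1$, such that $B_1\sqcup\dots\sqcup B_j$ gives a basis of the image of $\ker t^j$ in $V/tV$. Complete their union to a basis of $V/tV$ by a set $B_\infty$ of homogeneous elements of $V$.

For $r\ge0$, the kernel of the surjection
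$$t^r\colon V/tV\longrightarrow t^rV/t^{r+1}V$$
is the image of $\ker t^r$, because $t^rv=t^{r+1}w$ implies $v-tw\in\ker t^r$. So the elements $t^rv$ with $v\in B_j$ and $r<j\le\infty$ give a basis of $t^rV/t^{r+1}V$. The filtration by the $t^rV$ is finite in each degree. Hence, as $r$ varies, these elements form a basis of $V$. Each $v\in B_j$ of degree $a$ contributes a summand of $I$ isomorphic to $\langle a,a+j-1\rangle$. ∎

Let $S$ be $K^b(\mathrm{proj}\,\Lambda)$ in case 2 of Theorem B, and $D^b(\mathrm{mod}\,\Lambda)$ in case 3. Represent $X\in T$ by a bounded complex of free modules in case 2, and by a bounded below injective resolution in case 3. By Lemma 4, $X$ is a bounded below direct sum of intervals that lie in $S$. This sum is a coproduct in $D(\mathrm{Mod}\,\Lambda)$, hence in $T$.

Any $G\in S$ is represented by a bounded above complex of finitely generated free modules. In each degree, the Hom complex from $G$ to a bounded below complex involves only finitely many terms of $G$. So $\mathrm{Hom}(G,-)$ preserves the above direct sum. Thus **$T$ is free over $S$**.

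If $X\in S$, the sum is finite, because $H^*X$ is finite-dimensional and each interval has nonzero cohomology.

### 4.2. Morphisms

The following lemma recovers the standardness results of [CY, Theorem 7.1].

**Lemma 5.** *The categories $K^b(\mathrm{proj}\,\Lambda)$ and $D^b(\mathrm{mod}\,\Lambda)$ are rigid.*

*Proof.* Let $\Phi$ and $\theta$ be as in §2.3. We apply (R1) to the intervals, allowing only finite ones if $S=K^b(\mathrm{proj}\,\Lambda)$.

**Step 1: generators.** We claim that, under composition and linear combination, all morphisms between intervals are generated by the identities and the maps
$$\begin{aligned}
i&\colon\langle a+1,b\rangle\to\langle a,b\rangle&&\text{(inclusion)},\\
p&\colon\langle a,b\rangle\to\langle a,d\rangle&&\text{(projection, }d<b),\\
e&\colon\langle a,n\rangle\to\langle n,d\rangle&&\text{(multiplication by }\varepsilon\text{ in degree }n).
\end{aligned}$$

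Intervals are bounded below complexes of injectives, so any morphism $\langle a,b\rangle\to\langle c,d\rangle$ is represented by a chain map. Let $J\subseteq\mathbb Z$ be the set of degrees common to the two intervals, which we may assume nonempty. Write the components as $\alpha_n+\beta_n\varepsilon$, with $n\in J$ and $\alpha_n,\beta_n\in k$. The chain map condition does not involve the $\beta_n$. It says that the $\alpha_n$ are all equal, and that they vanish unless $c\le a$ and $d\le b$. Now:

* The $\alpha$-part, if nonzero, is a multiple of the composite $\langle a,b\rangle\to\langle a,d\rangle\to\langle c,d\rangle$.
* If $b\in J$, then $J$ is finite, and the $\beta$-part is a linear combination of the composites $\langle a,b\rangle\to\langle a,n\rangle\xrightarrow{e}\langle n,d\rangle\to\langle c,d\rangle$.
* If $b\notin J$, the $\beta$-part is null-homotopic. Put $s_{\min J}=0$ and solve $\beta_n=(-1)^n(s_{n+1}-s_n)$ recursively for $n\in J$. The scalars $s_{n+1}$, as maps from degree $n+1$ to degree $n$, form a homotopy.

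This proves the claim. It also shows that
$$\mathrm{Hom}(\langle a,b\rangle,\langle a,d\rangle)=k\cdot p\qquad\text{for }d<b.\tag{$**$}$$

**Step 2: choice of $\theta$.** We define $\theta$ on the intervals so that all the maps $i$ are fixed, and so is every morphism from a shift of $\Lambda$ to an interval.

The shift permutes the intervals freely. The orbits are represented by $\langle0,\infty\rangle$ and by $\langle a,0\rangle$ for $a\le0$. On $\langle0,0\rangle=\Lambda$ and $\langle0,\infty\rangle\cong k$, the isomorphism $\theta$ is already given. Nonzero morphisms from shifts of $\Lambda$ to these two objects lie in $\mathcal E$, so they are fixed. A map $i$ between infinite intervals is a shift of a morphism $k\to k[1]$, so it is fixed by (R2).

For $a<0$ we use descending induction on $a$ and the triangle
$$\Lambda[-a-1]\longrightarrow\langle a+1,0\rangle\xrightarrow{\ i\ }\langle a,0\rangle\xrightarrow{\ p\ }\Lambda[-a].$$
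The first map is fixed by induction. So TR3 provides an isomorphism $\theta_{\langle a,0\rangle}$ for which this $i$ and this $p$ are fixed.

Let $x\colon\Lambda[-n]\to\langle a,0\rangle$ be a morphism. If $n\ne a$, then $px=0$. So $x$ factors through $i$, and it is fixed by induction. If $n=a$, then $px'=(px)'=px$. Since $p$ is injective on $H^a=\mathrm{Hom}(\Lambda[-a],-)$, we get $x'=x$. This completes the induction.

**Step 3: the remaining generators are fixed.** Let $f\colon X\to Y$ be a morphism of intervals. For every $x\colon\Lambda[-n]\to X$, Step 2 gives
$$f'x=f'x'=(fx)'=fx.$$
So $f'-f$ is zero on cohomology.

For $f=p$, the difference $p'-p$ is a scalar multiple of $p$ by $(**)$. Since $H^a(p)\ne0$, we get $p'=p$.

For $f=e$, the source lies in $D^{\le n}$ and the target lies in $D^{\ge n}$. A morphism between such objects is determined by its effect on $H^n$, so $e'=e$.

All generators are fixed, and (R1) gives $\Phi\cong\mathrm{id}$. ∎

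By Lemmas 1 and 2, this proves cases 2 and 3 of Theorem B, and completes the proof of Theorem A.
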